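# Constant Subsidies Eliminate Envy When Shares Are Large

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the division of indivisible items among $n$ agents whose valuations are not additive, where an outside subsidy may be used to remove envy. When every marginal value is at most one dollar, the best known bound for monotone goods is $O(\log n)$ dollars per agent, and it is open whether a constant suffices. We prove that 235 dollars per agent suffice, for every $n$, provided that the share of each agent is worth more than $48n\lceil\ln 2n\rceil$. This is optimal up to the value of the constant, and it holds even for valuations that are not monotone. For chores it suffices that a single agent has a large share. The case of small shares remains open. The proof is topological. It needs no arithmetic assumption on $n$, because the symmetry that it uses shifts a long periodic schedule of allocations in time.

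## 1 Introduction

### 1.1 Background

Indivisible items often cannot be divided without envy, and a standard remedy is to add money. Halpern and Shah [12] asked how much money is needed, when the unit is chosen so that one item never changes the value of a bundle by more than one dollar. For additive valuations the answer is one dollar per agent [5]. To see what goes wrong for more general valuations, it helps to look at an example.

Suppose that the items have been divided into four bundles, which are valued as follows.

| Example 1 | Bundle 1 | Bundle 2 | Bundle 3 | Bundle 4 |
|---|---|---|---|---|
| **Agent 1** | 10 | 11 | 0 | 0 |
| **Agent 2** | 0 | 10 | 11 | 0 |
| **Agent 3** | 0 | 0 | 10 | 11 |
| **Agent 4** | 0 | 0 | 0 | 10 |

Subsidies can remove envy only if agent $i$ receives bundle $i$ for every $i$. In that assignment nobody envies anybody by more than one dollar. Nevertheless, agent 3 must be paid one dollar more than agent 4, agent 2 must be paid one dollar more than agent 3, and so on. A similar table with $n$ agents requires a subsidy of $n-1$ for the first agent. Hence it is not enough to make a small error for every agent, because the errors add up along chains of envy.

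For monotone valuations, the bound on the subsidy per agent has been improved from $2(n-1)$ [5] to $n-\frac32$ [14], and then to $O(\sqrt{n\log n})$. The last bound was proved first for prime powers $n$ [7] and then for all $n$ [9]. Recently, Dupré la Tour, Mackenzie and Suzuki [8] obtained $2+5\log_2 n$, and left open whether a constant suffices. Without monotonicity, the best bound is $O(\sqrt{n\log n})$. It applies when $n$ is a prime power [7], and when all values have the same sign [9]. Apart from additive valuations, including mixtures of goods and chores [15], constant bounds are known for special classes such as matroid rank valuations [11] and dichotomous valuations [3].

Our approach is to arrange that all but two of the agents make essentially no error at all.

### 1.2 The model

There is a set $N$ of $n\ge3$ *agents* and a set $M=\{1,\dots,m\}$ of *items*. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$. The only standing assumptions are that $v_i(\emptyset)=0$ and that

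$$|v_i(S\cup\{g\})-v_i(S)|\le 1\qquad\text{for all } S\subseteq M,\ g\in M .$$

Consequently $|v_i(S)-v_i(S')|\le|S\triangle S'|$ for all sets $S,S'$.

An *allocation* $(A_i)_{i\in N}$ is a partition of all of $M$ into $n$ bundles, some of which may be empty. An allocation together with *subsidies* $p_i\ge0$ is *envy free* if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j$.

The *minimax share* of agent $i$ is the minimum of $\max_j v_i(A_j)$ over all allocations. Her *maximin share* is the maximum of $\min_j v_i(A_j)$.

### 1.3 Our contribution

Throughout the paper, $R=48n\lceil\ln 2n\rceil$.

**Theorem (informal).** *If the minimax share of every agent exceeds $R$, then all items can be allocated without envy, using a subsidy of at most 235 per agent.*

The formal statement is Theorem 2.2, which is more general and also covers chores. To our knowledge, the bounds quoted in Section 1.1 were the best available even when shares are arbitrarily large. We stress that we do not answer the question of [8] for all instances. We show that in any counterexample with monotone goods, some agent must have a share of $O(n\log n)$. Our proof shows existence and does not give an efficient algorithm.

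The proof has three parts.

1. We set aside two agents as *substitutes*, and form $n-1$ *columns*. Each column can be filled with one of several *versions* of a bundle. Items that are not used by any column form the *pool*, which is the last bundle. The versions are read from a periodic *schedule* in which items move slowly between columns. See Section 3.

2. A theorem of Borsuk–Ulam type gives a schedule in which the substitutes are nearly indifferent among all versions. In the same schedule, the other agents can be matched to columns in which they find a best version, up to a negligible error and at bounded prices. One column is left vacant. See Section 4.

3. We move the vacancy among the columns, changing the pool by a bounded number of items at a time, until the price of the pool is bounded too. The highest bidder for the pool takes it, and substitutes fill the columns that are left empty. See Section 5.

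Related techniques are discussed in Section 6.

## 2 Large Shares and Small Subsidies

What our proof needs is that a small set of items cannot compete with a full bundle.

**Definition 2.1 (small split).** A *small split* is a partition $(Q,B_1,\dots,B_{n-1})$ of $M$ with $|Q|\le R$.

Our main result is the following.

**Theorem 2.2.** *Either one of the following conditions implies that there is an envy free allocation in which every subsidy is at most 235.*

- **(G)** *Some agent $a$ has $v_a(M)\ge0$. Moreover, $v_i(Q)\le\max_j v_i(B_j)$ for every agent $i$ and every small split.*
- **(C)** *Every agent $i$ has $v_i(M)\le0$. Moreover, there is an agent $a$ such that $v_a(Q)\ge\min_j v_a(B_j)$ for every small split.*

The proof is completed in Section 5.3.

**Corollary 2.3.** *A subsidy of at most 235 per agent suffices in each of the following cases.*

1. *The minimax share of every agent exceeds $R$.*
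2. *All valuations are subadditive, and $v_i(M)>nR$ for every $i$.*
3. *Every agent has $v_i(M)\le 0$, and the maximin share of some agent is below $-R$.*

**Proof.** In a small split, $|v_i(Q)|\le R$. In case 1 some part of the split is worth more than $R$ to agent $i$, and that part is not $Q$. Also $v_i(M)>R$, as can be seen from the partition $(M,\emptyset,\dots,\emptyset)$. Hence (G) holds. Case 2 is a special case of case 1, because the minimax share of a subadditive valuation is at least $v_i(M)/n$. In case 3 some part of the split is worth less than $-R$ to the given agent, and again that part is not $Q$. Hence (C) holds. ∎

**Remark 2.4.** These bounds are tight up to the constant, however large the shares are. Let $v_i(S)=|S|$ for all $i$, and let $m\equiv1 \pmod n$. Every envy free solution pays at least one dollar to some agent, and at least $n-1$ dollars in total.

We shall bound subsidies by way of prices. Suppose that bundles $A_1,\dots,A_n$ have prices $\pi_1,\dots,\pi_n$. The *regret* of agent $i$ for bundle $j$ is

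$$\max_k\,(v_i(A_k)-\pi_k)-(v_i(A_j)-\pi_j).$$

**Proposition 2.5.** *If the bundles of a partition can be assigned to the agents with total regret at most $\rho$, then they can be assigned without envy using subsidies of at most $\rho+\max_j\pi_j-\min_j\pi_j$.*

**Proof.** Take an assignment that maximizes the sum of values, and rename the bundles so that agent $i$ holds $A_i$. This assignment also minimizes the total regret, so its total regret is at most $\rho$. Give the arc $(i,j)$ weight $v_i(A_j)-v_i(A_i)$. Halpern and Shah [12] proved that an assignment of maximum total value becomes envy free when each agent is paid the maximum weight of a simple, possibly empty, path that starts at her. The weight of $(i,j)$ is at most the regret of $i$ plus $\pi_j-\pi_i$. Summing along a path proves the claim. ∎

## 3 Schedules

Let $a$ be the agent named in (G) or (C), and let $b$ be any other agent. These are the substitutes. The other agents are *regular*, and we denote their set by $N_0$. Put

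$$r=n-1,\qquad \ell=\lceil\ln 2n\rceil,\qquad w=\ell r,\qquad T=2w+1 ,$$

and fix a prime $P>\max(m,T)$. The columns are the residues modulo $r$. Note that $|N_0|=r-1$.

### 3.1 The space of schedules

A *trajectory* is a right continuous step function $\varphi:\mathbb R\to\mathbb Z_r$, with finitely many jumps in every bounded interval, that satisfies

$$\varphi(s+P)=\varphi(s)+P \pmod r .$$

We think of $\varphi(s)$ as the column in which an item lies at time $s$. As $r$ does not divide $P$, every trajectory jumps at least once in each period.

**Definition 3.1 (schedule).** A *schedule* is a tuple $\varphi=(\varphi_g)_{g\in M}$ of trajectories with at most $8P$ jumps in total in $[0,P)$. The set of schedules is denoted by $X$. The distance between two schedules is the sum, over all items, of the measure of the times in $[0,P)$ at which they disagree.

Define $(\tau\varphi)_g(s)=\varphi_g(s+1)-1$. Then $\tau$ is an isometry of $X$ and $\tau^P$ is the identity. Hence $\mathbb Z_P$ acts on $X$.

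**Proposition 3.2.** *The space $X$ is compact and $7P$-connected.*

The proof appears in Appendix A.

At an integer time $t$ we inspect column $t \bmod r$, and keep those items that stay in it for a long while around $t$. This needs to depend continuously on the schedule, so a short absence of an item should affect only nearby inspections.

Call a time $s$ *foreign* for $(g,t)$ if $\varphi_g(s)\not\equiv t\pmod r$. Define

$$e_g(t)=\max_I\Big(3T\cdot\big|\{s\in I: s \text{ is foreign for }(g,t)\}\big|-|I|\Big).$$

Here $|\cdot|$ denotes Lebesgue measure, and $I$ ranges over closed intervals of length between $0$ and $T$ that have $t$ as an endpoint. Thus $e_g(t)\ge0$. Item $g$ is *available* at $t$ if $e_g(t)\le1$.

A parameter $\lambda\in[0,1]$ determines how many items take part. Let $\alpha_g=\min\{1,\max\{0,\lambda m-g+1\}\}$. At most one of the numbers $\alpha_g$ is fractional. The fractional bundle $x(t)\in[0,1]^M$ is given by

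$$x_g(t)=\alpha_g\cdot\max\{0,\,1-e_g(t)\}.$$

Both $e_g(t)$ and $x(t)$ are continuous in $(\varphi,\lambda)$ and have period $P$ in $t$. Applying $\tau$ to the schedule shifts them by one time step.

For $x\in[0,1]^M$ let $f(x)=\sum_g\min\{x_g,1-x_g\}$. Let $h(t)=\|x(t+r)-x(t)\|_1$.

**Proposition 3.3.** *For every schedule and every $\lambda$ the following hold.*

1. *If $|t-t'|\le T$ and $t\not\equiv t'\pmod r$, then no item is available at both $t$ and $t'$.*
2. *Over a period, the average of $f(x(t))$ is at most $8.5$, and the average of $h(t)$ is at most $16$.*
3. *If $\lambda=1$, there is an integer $c$ such that all but at most $R$ items $g$ have the following property: for some column $j$, we have $x_g(t)=1$ for all $t\equiv j \pmod r$ in $[c-w,c+w]$.*

This too is proved in Appendix A.

### 3.2 The value of a fractional bundle

An agent who is offered a fractional bundle $x$ may round it as she likes, and pays for the rounding. Let $d(S,x)=\|\mathbf 1_S-x\|_1$ and

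$$U_i(x)=\max_{S\subseteq M}\big(v_i(S)-2d(S,x)\big).$$

The function $U_i$ is continuous, takes values in $[-2m,m]$, and satisfies $U_i(0)=0$.

A set *conforms* to $x$ if it contains every item with $x_g=1$ and no item with $x_g=0$. The *nearest rounding* $S_0=\{g:x_g\ge\frac12\}$ conforms to $x$, and $d(S_0,x)=f(x)$.

**Proposition 3.4.** *Every set $S$ satisfies $U_i(x)\le v_i(S)+d(S,x)$. Every set $S$ that attains $U_i(x)$ conforms to $x$ and satisfies $d(S,x)\le3f(x)$.*

**Proof.** For any two sets we have $v_i(S')\le v_i(S)+d(S,x)+d(S',x)$. This implies the first claim. If $S$ does not conform to $x$, then adding or removing one item lowers $2d(S,x)$ by 2 and lowers the value by at most 1, so $S$ does not attain the maximum. Finally, if $S$ attains the maximum then

$$2d(S,x)-2d(S_0,x)\le v_i(S)-v_i(S_0)\le d(S,x)+d(S_0,x),$$

and hence $d(S,x)\le 3f(x)$. ∎

## 4 Balanced Configurations

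Let $\Delta$ be the simplex of probability vectors indexed by $N_0$. A *configuration* is a triple $(\varphi,\beta,\lambda)\in X\times\Delta\times[0,1]$. The group acts on the first coordinate only.

The vector $\beta$ gives bonuses to the regular agents when they bid for bundles. Put $L=n(3m+1)$ and $\eta=1/n$. For $i\in N_0$ define

$$y_i(t)=U_i(x(t))+L\beta_i,\qquad q(t)=\max_{i\in N_0}y_i(t).$$

Let $z(t)\in\Delta$ be the vector whose coordinates are proportional to $\max\{0,\,y_i(t)-q(t)+\eta\}$. Thus $z(t)$ divides the bundle inspected at time $t$ among the agents who nearly make the highest bid for it. Its Fourier coefficients are

$$\hat z_i(k)=\frac1P\sum_{t=0}^{P-1}z_i(t)e^{-2\pi\sqrt{-1}\,kt/P}.$$

**Definition 4.1 (balanced configuration).** A configuration is *balanced* if it satisfies the following two sets of constraints.

1. **Constancy:** each of $U_a(x(t))$, $U_b(x(t))$, $q(t)$, $f(x(t))$ and $h(t)$ is independent of $t$.
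2. **Regular winning:** every $i\in N_0$ has $\hat z_i(0)=\frac1{r-1}$, and $\hat z_i(k)=0$ for all integers $k$ with $0<k<P/r$.

The set of balanced configurations is denoted by $\Sigma$. It is closed and invariant under $\tau$.

In a balanced configuration we associate a *level* $u_i$ with every agent. For a substitute, $u_i$ is the constant value of $U_i(x(t))$. For a regular agent, $u_i=q(t)-L\beta_i$. By the definitions and Proposition 3.3(2), for all $t$,

$$U_i(x(t))\le u_i\ \ (i\in N),\qquad f(x(t))\le8.5,\qquad h(t)\le16. \tag{1}$$

Moreover, $z_i(t)>0$ implies $U_i(x(t))\ge u_i-\eta$.

Definition 4.1 imposes fewer than seven real equations per time step, whereas a schedule may use eight jumps per time step. This is the reason why balanced configurations exist. In fact, they link the end $\lambda=0$ to the end $\lambda=1$, in the following sense.

**Theorem 4.2.** *Let $\Sigma=\Sigma_0\cup\Sigma_1$, where both sets are closed and invariant under $\tau$. Suppose that $\Sigma_0$ contains all balanced configurations with $\lambda=0$, and that $\Sigma_1$ contains all those with $\lambda=1$. Then $\Sigma_0\cap\Sigma_1\ne\emptyset$.*

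The proof appears in Appendix B.

Regular winning says that no agent is favored by the bids for a long stretch of time. We next show that this gives Hall's condition, with one column to spare.

**Proposition 4.3.** *Fix a balanced configuration and an integer $c$. For $Y\subseteq N_0$, let $\Gamma(Y)$ be the set of residues modulo $r$ of those times $t\in[c-w,c+w]$ at which $z_i(t)>0$ for some $i\in Y$. Then $|\Gamma(Y)|\ge|Y|+1$ for every nonempty $Y$.*

**Proof.** For $s\in\mathbb Z$ let

$$\kappa(s)=\gamma\left(\frac{\sin(\pi s/w)}{\pi s/w}\right)^{2\ell},$$

where $\kappa(0)=\gamma$ is chosen so that $\sum_s\kappa(s)=1$. Viewed as a function of a real variable, $\kappa$ has a Fourier transform that is proportional to the $2\ell$-fold convolution of the indicator of $[-\frac1{2w},\frac1{2w}]$. This transform is continuous and vanishes outside $(-\frac1r,\frac1r)$. By Poisson summation,

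$$\sum_{s\in\mathbb Z}\kappa(s)e^{2\pi\sqrt{-1}\,\theta s}=0\qquad\text{whenever } \operatorname{dist}(\theta,\mathbb Z)\ge 1/r .$$

We use this twice.

First, taking $\theta=k/r$ for $0<k<r$ shows that every residue class modulo $r$ has $\kappa$-mass exactly $1/r$. In particular $\gamma\le1/r$.

Second, expand $z_i$ in its Fourier series. Every nonzero frequency $k/P$ is either at distance at least $1/r$ from $\mathbb Z$, or has coefficient zero by regular winning and the fact that $z_i$ is real. Hence

$$\sum_{s}\kappa(s)z_i(c+s)=\frac1{r-1}.$$

The tail of $\kappa$ is small:

$$\sum_{|s|>w}\kappa(s)\le\frac2r\int_w^\infty\Big(\frac w{\pi s}\Big)^{2\ell}ds=\frac{2\ell}{2\ell-1}\,\pi^{-2\ell}\le\frac1{2n^2}.$$

As $\sum_{i\in Y}z_i(t)\le1$ for every $t$, it follows that

$$\frac{|Y|}{r-1}=\sum_s\kappa(s)\sum_{i\in Y}z_i(c+s)\le\frac{|\Gamma(Y)|}r+\frac1{2n^2}.$$

If $|\Gamma(Y)|\le|Y|$, this gives $\frac{|Y|}{r(r-1)}\le\frac1{2n^2}$, which is impossible for nonempty $Y$. ∎

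## 5 Selecting an Allocation

### 5.1 States

Fix a balanced configuration. A *version* at time $t$ is a set $S$ of items that are available at $t$, with $d(S,x(t))\le26$. Its *price* is $2d(S,x(t))$, which lies in $[0,52]$. The version is *acceptable* to a regular agent $i$ if $v_i(S)-2d(S,x(t))\ge u_i-\eta$.

By (1) and Proposition 3.4, the nearest rounding of $x(t)$ is a version, and so is every set that attains some $U_i(x(t))$. If $z_i(t)>0$, a set that attains $U_i(x(t))$ is acceptable to $i$. Furthermore, every version $S$ at time $t$ satisfies

$$v_i(S)-2d(S,x(t))\le u_i\ \ \text{for all } i\in N,\qquad v_i(S)\ge u_i-26\ \ \text{for } i\in\{a,b\}. \tag{2}$$

**Definition 5.1 (state).** A *state* consists of:

- an integer time $t_j\equiv j\pmod r$ for every column $j$, with all these times lying in an interval of length $T$;
- a version $S_j$ at time $t_j$ for every column $j$;
- an assignment of the regular agents to distinct columns, in which every regular agent finds the version of her column acceptable.

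Exactly one column of a state is *vacant*. By Proposition 3.3(1), the sets $S_j$ are pairwise disjoint. The *pool* of the state is $Q=M\setminus\bigcup_jS_j$, and the *price of the pool* is $\max_{i\in N}(v_i(Q)-u_i)$.

A state is *high* if the price of its pool is at least $-26$, and *low* if this price is at most $52$. Every state is high or low, and we are looking for a state that is both.

**Proposition 5.2.** *For every integer $c$ there is a state with all its times in $[c-w,c+w]$, in which every $S_j$ conforms to $x(t_j)$.*

**Proof.** By Proposition 4.3 and Hall's theorem, we can give every regular agent $i$ a time $t$ in the interval with $z_i(t)>0$, so that these times have distinct residues. For agent $i$ use a set that attains $U_i(x(t))$. For the remaining column use any time of the interval with the right residue, and the nearest rounding. ∎

### 5.2 Moving the vacancy

We allow two types of *moves* from one state to another.

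- A regular agent who finds the version of the vacant column acceptable moves to that column. The pool does not change.
- The version of the vacant column, at time $t$, is replaced by a version at time $t-r$, $t$ or $t+r$. By (1), the pool changes by at most $26+16+26=68$ items.

Hence a move changes the price of the pool by at most 68.

**Proposition 5.3.** *Any two states of a balanced configuration are connected by a sequence of moves.*

**Proof.** Every state has its times in one of the windows $W_c=[c-w,c+w+1]$, where $c$ is an integer. By Proposition 5.2, some state has its times in $W_c\cap W_{c+1}$. It therefore suffices to connect two states within one window $W$.

Call a regular agent *adjacent* to column $j$ if some version at a time $t\in W$ with $t\equiv j$ is acceptable to her. Every time has a version. Hence by a sequence of moves we can bring any agent who is adjacent to the vacant column into that column, with any such acceptable version.

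Fix a target state, and let $j_0$ be its vacant column. An agent is *settled* if she has the same column, time and version as in the target. Consider the following *filling procedure*. As long as the vacant column is not $j_0$, it is the target column of some agent, and we move her there with her target version. Each step settles an agent and moves no settled agent. So the procedure ends, and it ends with $j_0$ vacant.

Run the filling procedure, and suppose that some agent is still not settled. A *chain* is a sequence $j_0,j_1,\dots,j_k$ of distinct columns in which, for each $s\ge 1$, the holder $i_s$ of $j_s$ is adjacent to $j_{s-1}$. Every column is the end of some chain. Otherwise, the holders of the columns that are not ends of chains would be adjacent only to those same columns, contradicting Proposition 4.3.

Take a shortest chain for which $i_k$ is not settled. Then $i_1,\dots,i_{k-1}$ are settled. Move $i_1$ to $j_0$, then $i_2$ to $j_1$, and so on up to $i_k$. Now run the filling procedure again. It stops only when $j_0$ is vacant, so it must move $i_1$. For $s<k$, it can move $i_s$ only when her target column $j_s$ is vacant, which requires it to have moved $i_{s+1}$. Thus it settles all of $i_1,\dots,i_k$, and the number of settled agents has increased.

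We repeat this until all agents are settled, and finally adjust the version of the vacant column. ∎

### 5.3 Proof of Theorem 2.2

We first examine the two ends. Let a balanced configuration be given.

If $\lambda=0$, then $x(t)=0$ for all $t$. Hence $u_a=0$, and $u_i\ge0$ for every $i$ by (1). Proposition 5.2 gives a state in which all the $S_j$ are empty, so that $Q=M$. Under (G) the price of this pool is at least $v_a(M)\ge0$, and the state is high. Under (C) the price is at most $0$, and the state is low.

If $\lambda=1$, apply Proposition 5.2 with the integer $c$ of Proposition 3.3(3). The resulting state has $|Q|\le R$, so its pool and its $r$ versions form a small split. Under (G), inequality (2) gives $v_i(Q)\le\max_jv_i(S_j)\le u_i+52$ for every $i$, and the state is low. Under (C), it gives $v_a(Q)\ge\min_jv_a(S_j)\ge u_a-26$, and the state is high.

Let $\Sigma_{\rm high}$ be the set of balanced configurations that have a high state, and define $\Sigma_{\rm low}$ similarly. By Proposition 5.2 these two sets cover $\Sigma$. They are invariant under $\tau$, which merely shifts the times and relabels the columns.

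They are also closed. Up to a shift of all times by a multiple of $P$, there are only finitely many choices for the times, the sets and the assignment of a state. Each choice is a high state, or a low state, exactly when finitely many weak inequalities between continuous functions of the configuration hold.

We may therefore apply Theorem 4.2, with $\Sigma_0=\Sigma_{\rm high}$ and $\Sigma_1=\Sigma_{\rm low}$ under (G), and with the roles exchanged under (C). It gives a balanced configuration that has both a high state and a low state. Connect the high state to the low one using Proposition 5.3, and stop at the first low state. Either this is the initial state, or the price of its pool is at least $52-68=-16$. In both cases the price of its pool lies in $[-26,52]$.

We now allocate the $n$ bundles of this state, namely the pool and the $r$ versions. Give the pool to an agent who maximizes $v_i(Q)-u_i$.

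- If she is a substitute, the other substitute takes the vacant column.
- If she is regular, the two substitutes take the vacant column and the column that she leaves.

All other agents stay where they are.

All $n$ prices lie in $[-26,52]$. By (2) and the definition of the price of the pool, no bundle gives agent $i$ more than $u_i$ after its price is subtracted. The holder of the pool gets exactly her level. A regular agent in a column gets at least $u_i-\eta$. By (2), a substitute in a column gets at least $u_i-26-52$. Hence the total regret is at most $n\eta+2\cdot78=157$.

By Proposition 2.5, these bundles can be assigned without envy, with subsidies of at most $157+78=235$. ∎

## 6 Comparison with Other Approaches

**The logarithmic bound.** The closest earlier work is [8]. It offers an enlarged bundle at a reduced subsidy, and lets chains of indifferent agents decide whether the offer is taken. Our priced versions are in the same spirit. In [8] the subsidies stay below two dollars until fewer than $n$ goods remain, and the logarithm is lost in placing these last goods. We instead keep room for such leftovers in one bundle. Unallocated pools are familiar from fair division with charity [6]. Here the pool is allocated, and the substitutes make this possible.

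**Topological methods.** The bound of [7] uses necklace splitting [1], with a group that permutes the bundles. That argument requires a prime power, and related statements are known to fail for other numbers [2]. The bound of [9] holds for every $n$, but its rounding step loses a factor of $\sqrt{n\log n}$. Our group has an arbitrary large prime order $P$ and acts on time. The mismatch between $P$ and the number of columns forces only one jump per item in each period, which is negligible.

Some of our ingredients have antecedents. Cyclic Borsuk–Ulam theorems were applied to approximate symmetries by Sabok [17], in topological dynamics. We bound $f$ and $h$ at all times by first making them constant, as in the constraint method of [4]. Hall's condition with one column to spare is the property behind divisions with a secretive agent [19, 16].

**Small shares.** Conditions (G) and (C) are used only at the two ends, in Section 5.3. Our columns may leave up to $R$ items to the pool. For goods, an agent with a small share might prefer these items to every column, and then the price of the pool need not come down. We do not know how to overcome this. Whether a constant subsidy per agent suffices for all monotone valuations remains open.

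## A Properties of Schedules

### A.1 Proof of Proposition 3.2

Consider the simplicial set whose $k$-simplices are all words $(j_0,\dots,j_k)$ over $\mathbb Z_r$. Faces delete a letter and degeneracies repeat a letter. This is the nerve of the category with object set $\mathbb Z_r$ and exactly one morphism from each object to each object. Its geometric realization $Y$ is therefore contractible [18]. The open $k$-cells of $Y$ correspond to the words of length $k+1$ in which consecutive letters differ.

Map the point with barycentric coordinates $(s_0,\dots,s_k)$ in the simplex $(j_0,\dots,j_k)$ to the step function on $[0,P)$ that takes the values $j_0,\dots,j_k$ on consecutive intervals of lengths $Ps_0,\dots,Ps_k$. Each such function extends uniquely to a trajectory. This gives a continuous bijection from $Y$ to the set of trajectories. Under it, the points of open $k$-cells are the trajectories with exactly $k$ jumps in the open interval $(0,P)$.

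The product $Y^m$ is a contractible CW complex with finitely many cells in each dimension. On an open cell of dimension $k$, the total number of jumps in $[0,P)$ is constant. It equals $k$ plus the number of items that jump at time $0$, and so it lies between $k$ and $k+m$. Passing to a face deletes intervals from the trajectories, which cannot increase the number of jumps per period.

Hence the tuples with at most $8P$ jumps form a finite subcomplex that contains the $(8P-m)$-skeleton of $Y^m$. By cellular approximation this subcomplex is $(8P-m-1)$-connected, and $8P-m-1\ge7P$. As it is compact, its continuous bijection onto $X$ is a homeomorphism. ∎

### A.2 Proof of Proposition 3.3

**Part 1.** Suppose that $g$ is available at both $t$ and $t'$, where $t<t'$, and let $I=[t,t']$. The times in $I$ that are foreign for $(g,t)$ have measure at most $(1+T)/(3T)<\frac12$. The same holds for $(g,t')$. But every time in $I$ is foreign for at least one of the two, and $|I|\ge1$. This is a contradiction.

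**Part 2.** Fix an item $g$ and write $\xi(t)=\max\{0,1-e_g(t)\}$. A *piece* is a maximal interval $J=[s,s')$ on which $\varphi_g$ is constant. Over all items there are at most $8P$ pieces per period.

We claim that the integers $t\in J$ with $\xi(t)>0$ are consecutive terms of a progression with difference $r$, and that $\xi(t)=1$ for all of them except possibly the first and the last.

If $|J|<1$, then $J$ contains at most one integer and there is nothing to prove. Suppose that $|J|\ge1$ and that $\varphi_g=j$ on $J$.

Let $t\in J$ be an integer with $t\not\equiv j$. One of $[t-\frac12,t]$ and $[t,t+\frac12]$ lies in the closure of $J$. Hence $e_g(t)\ge\frac{3T-1}2>1$, and $\xi(t)=0$.

For the integers $t\equiv j$ in $J$, write $e_g(t)=\max\{e^+(t),e^-(t)\}$, where $e^+$ uses only the intervals to the right of $t$ and $e^-$ only those to its left. Suppose that $e^+(t)>0$, with the maximum attained by $[t,s'']$. This interval contains foreign times, so $s''>s'$. For any later integer $t'\equiv j$ in $J$, the interval $[t',s'']$ contains the same foreign times and is shorter by at least $r$. Hence $e^+(t')>1$ and $\xi(t')=0$. Symmetrically, if $e^-(t)>0$, then $\xi$ vanishes at all earlier integers congruent to $j$ in $J$. So a term of the progression that lies strictly between two terms with $\xi>0$ has $e^+=e^-=0$, and hence $\xi=1$. This proves the claim.

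By the claim, a piece contributes at most $1$ to $\sum_t\min\{\xi(t),1-\xi(t)\}$, and at most $2$ to $\sum_t|\xi(t+r)-\xi(t)|$. Multiplication by $\alpha_g\le1$ does not increase the second sum. At most one item has a fractional $\alpha_g$, and it contributes at most $\frac12$ to each $f(x(t))$. Summing over a period,

$$\sum_tf(x(t))\le8P+\tfrac P2,\qquad \sum_th(t)\le16P .$$

**Part 3.** Let $I_c=[c-w-T,\,c+w+T]$, which has length $3T-1$. Any given real number lies in $I_c$ for at most $3T$ integers $c$. Averaging over $c$ in a period, some $I_c$ contains at most $24T=48\ell r+24\le R$ jumps.

If item $g$ has no jump in $I_c$, then $\varphi_g$ equals some $j$ throughout $I_c$. So $e_g(t)=0$ for all $t\equiv j$ in $[c-w,c+w]$. As $\lambda=1$, we have $x_g(t)=1$ at all these times. ∎

## B Proof of Theorem 4.2

We use a Borsuk–Ulam theorem with parameters. Its proof is a standard argument of the kind found in [10], and we include it for completeness. Background on lens spaces and cup products can be found in [13].

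**Lemma B.1.** *Let $P$ be an odd prime. Let $V=\mathbb C^\nu$ be a sum of nontrivial characters of $\mathbb Z_P$, and let $X$ be a $2\nu$-connected space on which $\mathbb Z_P$ acts. Let $D\subset\mathbb R^k$ be a convex polytope with $0$ in its interior, on which $\mathbb Z_P$ acts trivially.*

*Suppose that $F:X\times D\to V$ is continuous and equivariant, and that $G:X\times D\to\mathbb R^k$ is continuous and invariant. Suppose also that for all $x\in X$ and $p\in\partial D$, the segment from $G(x,p)$ to $p$ does not contain $0$. Then $F$ and $G$ have a common zero.*

**Proof.** Let $\mathbb Z_P$ act freely on the unit sphere $S^{2\nu+1}\subset\mathbb C^{\nu+1}$ by multiplication by roots of unity. As $X$ is $2\nu$-connected, there is an equivariant map $S^{2\nu+1}\to X$. So we may assume that $X$ is this sphere. Let $\Lambda=X/\mathbb Z_P$ be the lens space and let $W=\Lambda\times D$. Cohomology is taken with coefficients in $\mathbb F_P$.

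The map $F$ is a section of the vector bundle over $W$ that is associated with $V$. This bundle is a sum of $\nu$ line bundles. The Euler class of each of them is a nonzero multiple of a generator $y$ of $H^2(\Lambda)$. Hence the Euler class $e$ of the bundle is a nonzero multiple of $y^\nu$, and $y^\nu\ne0$. If $Z_1\subseteq W$ is the zero set of the section, then $e$ lifts to $H^{2\nu}(W,W\setminus Z_1)$.

The map $G$ descends to $W$. Let $Z_2$ be its zero set, which is disjoint from $\Lambda\times\partial D$. Pulling back a generator of $H^k(\mathbb R^k,\mathbb R^k\setminus\{0\})$ gives a class in $H^k(W,W\setminus Z_2)$. By the assumption on segments, $G$ is homotopic to the projection onto $D$, as a map of pairs

$$(W,\Lambda\times\partial D)\to(\mathbb R^k,\mathbb R^k\setminus\{0\}).$$

So this class restricts to $1\times\omega$, where $\omega$ generates $H^k(D,\partial D)$.

If $Z_1\cap Z_2=\emptyset$, then the cup product of the two relative classes lies in $H^*(W,W)=0$. By naturality, $e\times\omega=0$ in $H^{2\nu+k}(W,\Lambda\times\partial D)$. This contradicts the Künneth formula. ∎

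We now prove Theorem 4.2. Assume for the sake of contradiction that $\Sigma_0\cap\Sigma_1=\emptyset$. In the space of all configurations, let

$$C_0=\Sigma_0\cup\{\lambda=0\},\qquad C_1=\Sigma_1\cup\{\lambda=1\}.$$

These sets are closed and invariant. They are disjoint, because a point of $\Sigma_0$ with $\lambda=1$ would lie in $\Sigma_1$, and a point of $\Sigma_1$ with $\lambda=0$ would lie in $\Sigma_0$. Using the product metric, define

$$\psi=\frac{\operatorname{dist}(\cdot,C_0)-\operatorname{dist}(\cdot,C_1)}{\operatorname{dist}(\cdot,C_0)+\operatorname{dist}(\cdot,C_1)} .$$

This function is continuous and invariant. It equals $-1$ on $C_0$ and $1$ on $C_1$. In particular, it has no zero in $\Sigma$.

Let $F$ list the following Fourier coefficients.

- For each of the five functions in the constancy constraints, the coefficients with $1\le k\le\frac{P-1}2$.
- For each $i\in N_0$, the coefficients $\hat z_i(k)$ with $0<k<P/r$.

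The shift $\tau$ multiplies the $k$-th coefficient by $e^{2\pi\sqrt{-1}\,k/P}\ne1$. So $F$ is a continuous equivariant map into a sum of $\nu$ nontrivial characters, where

$$2\nu\le5(P-1)+2(r-1)\frac Pr<7P .$$

By Proposition 3.2, $X$ is $2\nu$-connected.

Identify $\Delta\times[0,1]$ with a polytope $D$ of dimension $r-1$ by the affine map

$$(\beta,\lambda)\mapsto\Big(\big(\beta_i-\tfrac1{r-1}\big)_{i\in N_0},\ 2\lambda-1\Big),$$

and define the invariant map

$$G=\Big(\big(\hat z_i(0)-\tfrac1{r-1}\big)_{i\in N_0},\ \psi\Big).$$

In both expressions the first block of coordinates sums to zero, so they take values in the same space of dimension $r-1$.

We check the condition on segments. If $\lambda\in\{0,1\}$, then $\psi=2\lambda-1\ne0$, so the last coordinate does not vanish on the segment. Suppose instead that $\beta_i=0$. Some regular agent $i'$ has $\beta_{i'}\ge1/n$, and so for every $t$,

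$$y_{i'}(t)\ge-2m+(3m+1)=m+1\ge y_i(t)+1 .$$

Hence $z_i(t)=0$ for all $t$, and coordinate $i$ equals $-\frac1{r-1}$ along the whole segment.

By Lemma B.1, the maps $F$ and $G$ have a common zero. This is a balanced configuration at which $\psi=0$, which is a contradiction. ∎
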